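\documentclass[leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\CAT}{CAT}
\numberwithin{equation}{section}

\begin{document}

\title{On the excess of triangles in $\CAT(\kappa)$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every surface satisfying the $\CAT(\kappa)$ condition locally has bounded integral curvature. Comparison with two spherical sectors shows that the excess of a small triangle in a $\CAT(1)$ surface is at most four times the area it encloses, and a cone construction shows that area is locally finite. No triangulation is needed. A refinement of the argument replaces the constant $4$ by the sharp constant $1$.
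\end{abstract}

\maketitle

\section{Introduction}

Alexandrov geometry offers two ways to limit the positive curvature of a non-smooth surface by means of geodesic triangles. The first treats one triangle at a time: in a \textit{$\CAT(\kappa)$ surface}, small triangles are no thicker than their counterparts in the model surface of curvature $\kappa$. The second treats many triangles at once. Write $\delta(T)$ for the \textit{excess} of a triangle $T$, its angle sum minus $\pi$. A surface has \textit{bounded curvature} if, near each point, the total excess of a finite family of non-overlapping triangles has an upper bound independent of the family. This is the hypothesis behind the theory of Alexandrov--Zalgaller \cite{AZ} and Reshetnyak \cite{Res}, which supplies curvature measures, polyhedral approximations and conformal coordinates. Precise definitions are given in Sections \ref{sec:background} and \ref{sec:cat}.

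\subsection{Upper curvature bounds and total excess}

The aim of this paper is a short, self-contained proof that the first condition implies the second.

\begin{thm} \label{thm:main}
For every $\kappa \in \mathbb{R}$, every $\CAT(\kappa)$ surface has bounded curvature.
\end{thm}

This is Theorem 1.1 of Chowdhury--Hu--Romney--Tsou \cite{CHRT}, on whose account of the earlier history we rely. The statement appears in work of Alexandrov \cite[Section 1.8]{Alex}, who credits it to Zalgaller. Machigashira--Ohtsuka \cite[Lemma 5.3]{MO} sketched an argument through an inequality between excess and area. The complete proof in \cite{CHRT} starts from the triangulation theorem of Creutz--Romney \cite{CR}. It uses extension of geodesics and convexity of polygons to build compatible ``vertex-edge'' refinements, and it controls model areas under refinement by Alexandrov's lemma. An alternative through polyhedral approximation, again based on \cite{CR}, is mentioned there.\footnote{A preliminary version of \cite{CHRT} announces three proofs. Our comparison, and our numbering, refer to the later arXiv version.}

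We return to the strategy of bounding excess by area. The point is that any constant will do, and that a crude constant is easy to obtain. Call a $\CAT(1)$ space \textit{small} if all its distances are less than $\pi/2$. We write $|A|$ for the Hausdorff $2$-measure of a set $A$. A \textit{Jordan triangle} $T$ is a closed topological disk bounded by a geodesic triangle, and $T^\circ$ is its interior.

\begin{prop} \label{prop:four}
Every Jordan triangle $T$ in a small $\CAT(1)$ space satisfies $\delta(T) \leq 4|T^\circ|$.
\end{prop}

Here is the idea. Let $L$ be the length of the longest side of $T$ and $\alpha$ the angle opposite the shortest side. The excess of $T$ is at most the area of the spherical sector of angle $\alpha$ and radius $L$. On the other hand, a $1$-Lipschitz image of $T$ covers the sector of angle $\alpha$ and radius $L/2$. The areas of these two sectors differ by a factor of at most $4$.

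Theorem \ref{thm:main} follows because area is additive and locally finite. Besides the first properties of $\CAT(1)$ spaces and Hausdorff measure, the proof uses only elementary spherical geometry and winding numbers. No triangle is subdivided or required to be convex, and no geodesic is extended.

\subsection{The sharp constant}

With one more step, which is not needed for Theorem \ref{thm:main}, the same lemmas give the best constant.

\begin{thm} \label{thm:sharp}
Every Jordan triangle $T$ in a small $\CAT(1)$ space satisfies $\delta(T) \leq |T^\circ|$.
\end{thm}

Equality holds on the unit sphere. For surfaces, this is the case of small triangles and $\kappa=1$ in the inequality $\delta(T) \leq \kappa|T^\circ|$, which is stated in \cite{MO} and derived in \cite[Theorem 1.2]{CHRT} from the theory of surfaces of bounded curvature. Here the ambient space need not be a surface. We do not revisit the general form of that inequality, or the smooth approximation theorem of \cite{CHRT}.

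\subsection{The wider context}

Several of our ingredients are known. Girard's formula is combined with angle comparison in \cite{CHRT}. The map in Lemma \ref{lemm:polar} is a folded version of the usual logarithm map, and Constantine--Lafont \cite{CL} used a non-expanding logarithm map to bound from below the area of balls in $\CAT(\kappa)$ surfaces. Local finiteness of area is also known; see \cite{CL} and, for much more general spaces, Lytchak--Nagano \cite{LN}. We prove it by the standard geodesic cone construction. Cutting a triangle into a thin fan, as in the proof of Theorem \ref{thm:sharp}, is a classical device of Alexandrov. What appears to be new is the pairing of the two sector estimates, both expressed through the actual angle of the triangle rather than its model angle. For results in the converse direction, from bounds on the curvature measure to triangle comparison, see Marot \cite{Mar}.

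\subsection{Outline of the paper}

Sections \ref{sec:background} and \ref{sec:cat} fix definitions and list the standard facts we use. Section \ref{sec:sectors} contains the sector estimates and the proof of Proposition \ref{prop:four}. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Background} \label{sec:background}

\subsection{Triangles and excess}

Let $(X,d)$ be a metric space. A \textit{geodesic} $[pq]$ is a curve from $p$ to $q$ of length $d(p,q)$. A \textit{triangle} $\triangle pqr$ consists of three distinct points and three geodesics joining them, its \textit{sides}. We write $\angle_p(q,r) \in [0,\pi]$ for the Alexandrov upper angle between $[pq]$ and $[pr]$. Angles at a common point satisfy the triangle inequality \cite[Proposition I.1.14]{BH}. The angles of $T = \triangle pqr$ at $p,q,r$ are always denoted by $\alpha,\beta,\gamma$, so that $\delta(T) = \alpha+\beta+\gamma-\pi$.

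A \textit{Jordan triangle} is a set $T \subset X$ homeomorphic to a closed disk whose boundary circle $\partial T$ is a triangle, traversed as a simple closed curve. We put $T^\circ = T \setminus \partial T$. Jordan triangles are \textit{non-overlapping} if these interiors are pairwise disjoint. As in \cite{CHRT}, a \textit{surface} is a topological $2$-manifold without boundary.

\begin{defi} \label{defi:bic}
A surface with a length metric has \textit{bounded curvature} if every point has a neighborhood $U$ for which the sums $\sum_j \delta(T_j)$, taken over finite families of non-overlapping Jordan triangles $T_j \subset U$, are bounded above.
\end{defi}

This is the definition used in \cite{CHRT}. Other sources test only triangles with an additional convexity property, and those are covered as well.

\subsection{Area and winding numbers}

\textit{Area} means Hausdorff $2$-measure, normalized to agree with the usual area on smooth surfaces. It is a Borel measure, and $|f(A)| \leq C^2|A|$ for every $C$-Lipschitz map $f$. We use the following fact from plane topology.

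\begin{itemize}
\item[(W)] Let $D$ be a closed disk and $f \colon D \to \mathbb{R}^2$ a continuous map. If $f|_{\partial D}$ has non-zero winding number about a point $z \notin f(\partial D)$, then $f(D \setminus \partial D)$ contains the component of $z$ in $\mathbb{R}^2 \setminus f(\partial D)$.
\end{itemize}
Indeed, the winding number is constant on that component, and it vanishes about any point omitted by $f$.

\section{Preliminaries on $\CAT(\kappa)$ spaces} \label{sec:cat}

\subsection{Comparison triangles}

Let $M_\kappa^2$ be the complete simply connected surface of constant curvature $\kappa$, and $D_\kappa \in (0,\infty]$ its diameter. A triangle of perimeter less than $2D_\kappa$ has a \textit{comparison triangle} in $M^2_\kappa$, possibly degenerate, with the same side lengths. A metric space is $\CAT(\kappa)$ if points at distance less than $D_\kappa$ are joined by geodesics, and the distance between two points on any such triangle is at most the distance between the corresponding points on its comparison triangle. A \textit{$\CAT(\kappa)$ surface} is a surface with a length metric in which every point has a $\CAT(\kappa)$ neighborhood.

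We need three basic facts.
\begin{itemize}
\item[(C1)] A $\CAT(\kappa)$ space is $\CAT(\kappa')$ for all $\kappa' \geq \kappa$ \cite[Theorem II.1.12]{BH}.
\item[(C2)] In a $\CAT(1)$ space, points at distance less than $\pi$ are joined by a unique geodesic, and balls of radius less than $\pi/2$ are convex \cite[Proposition II.1.4]{BH}.
\item[(C3)] In a $\CAT(1)$ space, each angle of a triangle of perimeter less than $2\pi$ is at most the corresponding angle of its comparison triangle \cite[Proposition II.1.7]{BH}.
\end{itemize}
By (C2), if $x$ is a point of a $\CAT(1)$ surface, then the open ball $B(x,R)$ is a small $\CAT(1)$ space for all sufficiently small $R>0$.

\subsection{The hemisphere}

Let $H$ be an open hemisphere of the unit sphere, with center $o$. It is convex and homeomorphic to the plane. In polar coordinates $(\rho,\theta)$ about $o$, its metric is $d\rho^2 + \sin^2\!\rho \, d\theta^2$. For $0<L<\pi/2$ and $0 \leq \alpha \leq \pi$, the \textit{sector}
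\[ S(L,\alpha) = \{ 0 \leq \rho \leq L, \ 0 \leq \theta \leq \alpha \} \]
is convex and has area $\alpha(1-\cos L)$. By Girard's formula, the area enclosed by a triangle in $H$ equals its excess. For a degenerate triangle both are zero.

\section{Spherical sectors} \label{sec:sectors}

In this section, $Y$ denotes a small $\CAT(1)$ space.

\subsection{An upper bound for excess}

Girard's formula and (C3) bound the excess of a triangle by the area of its comparison triangle. That area can be far larger than the area of the triangle itself, for instance when the triangle is close to a tripod. The next lemma avoids this loss by collecting the terms involving the model angle before applying (C3).

\begin{lemm} \label{lemm:excess}
Let $T = \triangle pqr$ be any triangle in $Y$, and let $L = \max\{d(p,q),d(p,r)\}$. Then
\begin{equation} \label{equ:angles}
\alpha \cos L + \beta + \gamma \leq \pi.
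\end{equation}
Equivalently, $\delta(T) \leq \alpha(1-\cos L)$.
\end{lemm}

\begin{proof}
Let $\bar\alpha,\bar\beta,\bar\gamma$ be the angles of the comparison triangle. Place it with the vertex corresponding to $p$ at $o$ and the adjacent sides along $\theta=0$ and $\theta=\bar\alpha$. It then lies in the convex set $S(L,\bar\alpha)$, so Girard's formula gives
\[ \bar\alpha+\bar\beta+\bar\gamma-\pi \leq \bar\alpha(1-\cos L). \]
That is, $\bar\alpha\cos L+\bar\beta+\bar\gamma \leq \pi$. Since $\cos L>0$, inequality \eqref{equ:angles} follows from (C3).
\end{proof}

\subsection{A lower bound for area}

Given distinct points $p,q \in Y$, define $F \colon Y \to H$ by $F(p)=o$ and, in polar coordinates,
\begin{equation} \label{equ:polar}
F(y) = \bigl( d(p,y), \, \angle_p(q,y) \bigr) \qquad \text{for } y \neq p.
\end{equation}

\begin{lemm} \label{lemm:polar}
The map $F$ is $1$-Lipschitz.
\end{lemm}

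\begin{proof}
Distances from $p$ are preserved, so consider distinct points $y,z \neq p$. The angle at $o$ between $F(y)$ and $F(z)$ is
\[ |\angle_p(q,y) - \angle_p(q,z)| \leq \angle_p(y,z). \]
By (C3), this is at most the corresponding angle in the comparison triangle of $\triangle pyz$. In both spherical configurations, the sides adjacent to the angle have lengths $d(p,y)$ and $d(p,z)$. By the law of cosines the third side increases with the angle, so the distance from $F(y)$ to $F(z)$ is at most $d(y,z)$.
\end{proof}

\begin{lemm} \label{lemm:area}
Let $T \subset Y$ be a Jordan triangle with vertices $p,q,r$, and let $h>0$ be the distance from $p$ to $[qr]$. Then $|T^\circ| \geq \alpha(1-\cos h)$.
\end{lemm}

\begin{proof}
We may assume that $\alpha>0$. Let $S = S(h,\alpha)$, with interior $S^\circ$. The points of $[pq]$ and $[pr]$ at distance $h$ from $p$ divide $\partial T$ into two arcs. The map $F$ takes the arc through $p$ homeomorphically onto the union of the two bounding radii of $S$. It takes the other arc into
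\[ \{ h \leq \rho < \pi/2, \ 0 \leq \theta \leq \pi \}. \]
This set is simply connected and disjoint from $S^\circ$. Within it, we can deform the image of the second arc to the circular arc of $\partial S$, keeping the endpoints fixed. Hence $F|_{\partial T}$ is homotopic in $H \setminus S^\circ$ to the loop $\partial S$, and so it winds once about each point of $S^\circ$. By (W), we have $S^\circ \subset F(T^\circ)$. Lemma \ref{lemm:polar} now gives $|T^\circ| \geq |S^\circ| = \alpha(1-\cos h)$.
\end{proof}

It remains to choose the vertex so that the two radii are comparable.

\begin{proof}[Proof of Proposition \ref{prop:four}]
Label the vertices so that $L = d(p,q) \geq d(p,r) \geq d(q,r)$. For every $y \in [qr]$,
\[ 2d(p,y) \geq \bigl(d(p,q)-d(q,y)\bigr) + \bigl(d(p,r)-d(r,y)\bigr) = L + d(p,r) - d(q,r) \geq L. \]
Thus $h \geq L/2$, and Lemmas \ref{lemm:excess} and \ref{lemm:area} give
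\[ \delta(T) \leq \alpha(1-\cos L) = 2\alpha \bigl(1+\cos\tfrac L2\bigr)\bigl(1-\cos\tfrac L2\bigr) \leq 4\alpha(1-\cos h) \leq 4|T^\circ|. \qedhere \]
\end{proof}

\section{Total excess is locally bounded} \label{sec:main}

The assumption that the space is a surface enters through the following lemma.

\begin{lemm} \label{lemm:finite}
Every point $x$ of a $\CAT(1)$ surface has a neighborhood of finite area.
\end{lemm}

\begin{proof}
Identify an open neighborhood of $x$ homeomorphically with $\mathbb{R}^2$, with $x$ at the origin. Inside it, choose a ball $B=B(x,R)$ that is a small $\CAT(1)$ space, and let $\sigma \colon \mathbb{S}^1 \to B$ parametrize a Euclidean circle about $x$. Cut $\sigma$ into finitely many arcs of $d$-diameter at most $\varepsilon$, and replace each by the constant-speed geodesic with the same endpoints. This gives a loop $\tau \colon \mathbb{S}^1 \to B$ that is Lipschitz for $d$ and satisfies $d(\sigma(u),\tau(u)) \leq 2\varepsilon$. The circle is compact and $d$ induces the topology of the chart. Hence, for small $\varepsilon$, we have $\|\sigma(u)-\tau(u)\| < \|\sigma(u)\|$ for all $u$ in the Euclidean norm. Then $\tau$ avoids $x$ and winds once about it.

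For $(t,u) \in [0,1] \times \mathbb{S}^1$, let $G(t,u)$ be the point of $[x\,\tau(u)]$ at distance $t \, d(x,\tau(u))$ from $x$. We claim that
\[ d(G(t,u),G(t',u)) \leq R|t-t'| \qquad \text{and} \qquad d(G(t,u),G(t,u')) \leq d(\tau(u),\tau(u')). \]
The first inequality is clear. For the second, we may assume that $\tau(u) \neq \tau(u')$. Place the comparison triangle for $x,\tau(u),\tau(u')$ in $H$ with its first vertex at $o$. The map $(\rho,\theta) \mapsto (t\rho,\theta)$ does not increase lengths in $H$, since $\sin(t\rho) \leq \sin\rho$. It takes the side opposite $o$ to a curve joining the comparison points of $G(t,u)$ and $G(t,u')$. The $\CAT(1)$ condition now gives the claim.

Thus $G$ is Lipschitz, and its image has finite area. Since $G$ is constant on $\{0\} \times \mathbb{S}^1$, it defines a continuous map of a closed disk with boundary loop $\tau$. By (W), its image contains a neighborhood of $x$.
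\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescaling the metric does not change angles, so by (C1) we may assume that $\kappa=1$. By Lemma \ref{lemm:finite}, any given point has an open neighborhood $U$ of finite area, which we may take inside a ball that is a small $\CAT(1)$ space. Let $T_1,\ldots,T_n \subset U$ be non-overlapping Jordan triangles. Their interiors are disjoint Borel sets, so Proposition \ref{prop:four} gives
\[ \sum_{j=1}^n \delta(T_j) \leq 4\sum_{j=1}^n |T_j^\circ| \leq 4|U| < \infty. \qedhere \]
\end{proof}

\section{Sharp excess-area inequality} \label{sec:sharp}

To remove the factor $4$, we use more of the image of $F$ and apply Lemma \ref{lemm:excess} to thin triangles with apex $p$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $p,q,r$ be the vertices of $T$. By Lemma \ref{lemm:excess}, we may assume that $\alpha>0$. Let $c \colon [0,a] \to [qr]$ be the arc length parametrization starting at $q$, and write $F(c(s)) = (\rho(s),\theta(s))$ with $F$ as in \eqref{equ:polar}. Then $\rho$ is $1$-Lipschitz with minimum $h>0$, and $\theta$ is continuous with $\theta(0)=0$ and $\theta(a)=\alpha$. For $0<\varphi<\alpha$, put
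\[ m(\varphi) = \min\{\rho(s) : \theta(s)=\varphi\}. \]
This function is lower semicontinuous and at least $h$. The subset of $H$ given in polar coordinates by $\{(v,\varphi) : 0<\varphi<\alpha, \ 0<v<m(\varphi)\}$ is connected, avoids $F(\partial T)$, and contains the interior of $S(h,\alpha)$. By (W) and the winding number found in the proof of Lemma \ref{lemm:area}, it lies in $F(T^\circ)$. Therefore
\begin{equation} \label{equ:area}
|T^\circ| \geq \alpha - \int_0^\alpha \cos m(\varphi)\,d\varphi.
\end{equation}

To estimate the integral, set $\psi(s) = \angle_{c(s)}(p,r)$ for $s<a$ and $\psi(a) = \pi-\gamma$. Note that $\psi(0)=\beta$. For $s<t$, the triangle with vertices $p,c(s),c(t)$ has angle $\psi(s)$ at $c(s)$. By the triangle inequality for angles, its angle at $p$ is at least $|\theta(t)-\theta(s)|$ and its angle at $c(t)$ is at least $\pi-\psi(t)$. So \eqref{equ:angles} gives
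\begin{equation} \label{equ:increment}
|\theta(t)-\theta(s)| \cos\bigl(\max\{\rho(s),\rho(t)\}\bigr) \leq \psi(t)-\psi(s).
\end{equation}
In particular, $\psi$ is non-decreasing.

Divide $[0,a]$ into finitely many intervals $I_j = [s_{j-1},s_j]$ of length at most $\varepsilon$. Let $L_j$ be the maximum of $\rho$ on $I_j$, and let $\ell_j$ be the length of the interval $\theta(I_j)$. Apply \eqref{equ:increment} to points where $\theta|_{I_j}$ attains its extreme values. Since $\psi$ is non-decreasing, we obtain
\[ \ell_j \cos L_j \leq \psi(s_j)-\psi(s_{j-1}). \]
For each $\varphi$, the minimum defining $m(\varphi)$ is attained in some $I_j$. For this $j$ we have $\varphi \in \theta(I_j)$ and $\cos m(\varphi) \leq \varepsilon + \cos L_j$. Hence
\[ \int_0^\alpha \cos m(\varphi)\,d\varphi \leq \alpha\varepsilon + \sum_j \ell_j\cos L_j \leq \alpha\varepsilon + \psi(a)-\psi(0) = \alpha\varepsilon + \pi-\gamma-\beta. \]
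Letting $\varepsilon \to 0$ and substituting in \eqref{equ:area}, we conclude that $|T^\circ| \geq \alpha+\beta+\gamma-\pi = \delta(T)$.
\end{proof}

\end{document}
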